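\documentclass[twoside,11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\be}{{\bf e}}
\newcommand{\boldeta}{{\boldsymbol\eta}}
\newcommand{\bzeta}{{\boldsymbol\zeta}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Elementary singular analysis of RPA diagrams\\ in coupled cluster theory}
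\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the random phase approximation (RPA), coupled cluster pair-amplitudes are expanded in Goldstone
diagrams. Flad and Flad-Harutyunyan used the calculus of edge and corner singularities to identify these
diagrams with kernels of classical pseudo-differential operators. Their theorem also gives an expansion
without logarithms at coalescence points of electrons and a counting rule for the order. We give a short,
self-contained proof. Each diagram is a Schwartz function plus an odd power of the interelectronic distance
times a Schwartz function, and a single lemma of Hadamard type controls both the nonlinear terms and the
solution of the pair equation. One case of the published counting rule, a particle ladder acting on a diagram
that already contains an RPA interaction, is false. We give a counterexample, replace the rule in this case,
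and prove all other assertions of the theorem in a stronger form.
\end{abstract}

\section{Introduction}
Coupled cluster (CC) theory, cf.~\cite{BM07}, replaces the many-electron Schr\"odinger equation by nonlinear
equations for amplitudes. How well an amplitude can be approximated depends on its behaviour where the
distance $r$ of two electrons vanishes. For eigenfunctions this behaviour is well understood. Kato
\cite{Kato57} found the cusp condition. Fournais, M.~and T.~Hoffmann-Ostenhof and S{\o}rensen \cite{FHHS09},
extending work of Hill \cite{Hill85}, obtained a local representation $\psi^{(1)}+r\psi^{(2)}$ with analytic
$\psi^{(1)},\psi^{(2)}$. For the Goldstone diagrams of an RPA-CC model, the corresponding result is Theorem~1
of Flad and Flad-Harutyunyan \cite{FF18}. Their proof, which is the only one we know, passes back and forth
between two descriptions of a diagram. Interaction terms are treated by the Leibniz product of classical
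symbols, expanded in spherical harmonics. The pair equation is solved in weighted edge and corner Sobolev
spaces with the Mellin parametrix and Green operators of \cite{FFS18}. A related classification of Feynman
diagrams for one-particle Green's functions has been started in \cite{FG25}.

The present proof uses one description throughout, namely $b+r^{2m-3}a$ with Schwartz functions $a,b$. For
such right hand sides, Lemma~\ref{hadamard} solves equations with leading part $-\Delta$ modulo Schwartz
functions. This settles the pair equation. It also settles the nonlinear terms, because $r^{2m-3}$ is a
fundamental solution of a power of the Laplacian, so that composing two kernels amounts to solving Poisson
equations with parameters. Symbols enter only at the end, through a Taylor expansion. We use no
pseudo-differential calculus, smooth or singular, and no result of \cite{FF18,FFS18}.

The theorem of \cite{FF18} cannot be proved literally as stated. Its counting rule ignores all ladder
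insertions, whereas a particle ladder turns the smooth part of a diagram into a new cusp.
Section~\ref{results} identifies the diagrams affected and states both the corrected rule and a counterexample
to the original one.

The ingredients of our argument are classical. The form of the kernels is that of \cite{Hill85,FHHS09}. The
transport equations in Lemma~\ref{hadamard} are Hadamard's \cite{Had23}, cf.~\cite[Section 17.4]{H3}, and the
summation is Borel's, cf.~\cite[Theorem 1.2.6]{H1}. Decay is obtained by a conjugation argument in the manner
of Combes and Thomas \cite{CT73}. The idea of reading the RPA terms as operator products is due to
\cite{FF18}. That two cusps compose to a milder singularity is also familiar from the fifth order cusp of
density matrices, cf.~\cite{Cio20,HS22}. Finally, the special role of particle ladders is known in quantum
chemistry: their basis set convergence is as slow as that of second order perturbation theory \cite{IG19},
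while power counting for the electron gas gives a decay of order $-8$ in momentum for the first ring
correction \cite{M24}.

\subsection{The nonlinear pair equations}
Let $\phi_1,\dots,\phi_N$ be the real orthonormal occupied orbitals of a mean-field operator $\ff$, so that
$\ff\phi_i=\epsilon_i\phi_i$. With subscripts $1,2$ referring to the two electrons, put
\[
 \fq:=\sum_{i=1}^N|\phi_i\rangle\langle\phi_i|,\qquad \fQ:=(1-\fq_1)(1-\fq_2),\qquad
 A_{ij}:=\ff_1+\ff_2-\epsilon_i-\epsilon_j .
\]
We write $\cS$ for the Schwartz space and $C_b^\infty$ for the smooth functions all of whose derivatives are
bounded.

\begin{assumption}\label{ass}
The orbitals belong to $\cS$. We have $\ff=-\frac12\Delta+v+\mathfrak{k}$, where $v\in C^\infty_b$ is a real
potential and $\mathfrak{k}$ is either zero or the exchange operator with kernel
$-\sum_l\phi_l(\bx_1)\phi_l(\bx_2)/|\bx_1-\bx_2|$. Each $A_{ij}$ has a bounded inverse on the range of $\fQ$
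in $L^2$.
\end{assumption}

This spells out the setting of \cite{FF18}, that is, smooth nuclear potentials, rapidly decreasing orbitals and
solvable pair equations. There the mean field is local, i.e., $\mathfrak{k}=0$; nonlocal exchange costs us
nothing extra. The last condition holds if the occupied levels lie strictly below the rest of the spectrum. We
denote by $\fR_{ij}g$ the solution $\tau=\fQ\tau$ of $A_{ij}\tau=\fQ g$.

Because of spin, functions of two electrons are $2\times2$ matrices. Function spaces are understood entrywise,
and spin sums are implied in all integrals. With $r:=|\bx_1-\bx_2|$ let
\begin{gather*}
 (u\circ w)(\bx_1,\bx_2):=\int u(\bx_1,\bx_3)\,w(\bx_3,\bx_2)\,d\bx_3,\\
 V_{kl}:=\frac{\phi_k(\bx_1)\phi_l(\bx_2)}{r},\qquad V_{[k,l]}:=V_{kl}-V_{lk},\qquad
 V^{(1)}_{kl}(\bx_2):=\int\frac{\phi_k(\bx_3)\phi_l(\bx_3)}{|\bx_2-\bx_3|}\,d\bx_3 .
\end{gather*}
Note that $V^{(1)}_{kl}\in C_b^\infty$. The model of \cite{FF18} for the pair-amplitudes $\tau_{ij}$ is
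\begin{equation}\label{model}
\begin{split}
 \tau_{ij}=\fR_{ij}\Bigl(&-V_{[i,j]}-\frac{\tau_{ij}}{r}-\sum_{k,l}c_{ij}^{kl}\tau_{kl}
 +P\sum_k V^{(1)}_{kj}(\bx_2)\,\tau_{ik}\\
 &-P\sum_k\tau_{ik}\circ V_{kj}-\tfrac12P\sum_{k,l}\tau_{ik}\circ V_{[k,l]}\circ\tau_{lj}\Bigr).
\end{split}
\end{equation}
Here the $c_{ij}^{kl}$ are constants, and $P$ is the signed sum over the four permutations generated by
interchanging the electrons and interchanging $i,j$.

\subsection{The iteration scheme and its diagrams}
Start from $\tau^{(0)}_{ij}=-\fR_{ij}V_{[i,j]}$ and obtain $\tau^{(\nu+1)}$ by inserting $\tau^{(\nu)}$ on the
right of (\ref{model}). Multiplying out, one writes each iterate as a finite sum of terms of the following
kind, cf.~\cite[Section 1.2]{FF18}. Convergence of the iteration plays no role in what follows.

\begin{definition}\label{diagram}
A Goldstone diagram is a function $\fR_{ij}g$, where $g$ is, up to a constant factor and an interchange of the
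electrons, one of
\[
\begin{array}{lll@{\qquad}lll}
 {\rm(a)} & V_{kl} & \mbox{Coulomb line}, & {\rm(d)} & V^{(1)}_{kl}(\bx_2)\,\tau & \mbox{particle-hole ladder},\\[2pt]
 {\rm(b)} & \tau/r & \mbox{particle ladder}, & {\rm(e)} & \tau\circ V_{kl} & \mbox{linear RPA term},\\[2pt]
 {\rm(c)} & \tau & \mbox{hole ladder}, & {\rm(f)} & \tau\circ V_{kl}\circ\tau' & \mbox{nonlinear RPA term},
\end{array}
\]
and $\tau,\tau'$ are diagrams constructed before. Each step adds one interaction line. The diagrams that occur
in the course of the construction, the final one included, are called subdiagrams.
\end{definition}

The orbital indices are arbitrary, so direct and exchange diagrams are both covered.

\section{Asymptotic properties of RPA diagrams}\label{results}
We now state the results, always under Assumption~\ref{ass}. Diagrams are written in the coordinates
$\bx:=\bx_1$ and $\bz:=\bx_1-\bx_2$, and $(r,\theta,\phi)$ are the spherical coordinates of $\bz$. The symbol
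of a kernel $\tau$ is
\[
 \sigma(\bx,\boldeta):=\int e^{-i\bz\cdot\boldeta}\,\tau(\bx,\bz)\,d\bz .
\]
As usual, $\sigma\in S^p$ means that $\sigma$ is smooth and
$|\partial_\bx^\alpha\partial_\boldeta^\beta\sigma|\lesssim(1+|\boldeta|)^{p-|\beta|}$ on $\R^3\times\R^3$ for
all $\alpha,\beta$. We write $\sigma\in S^p_{\cl}$ if there are $\sigma_{p-j}\in S^{p-j}$, homogeneous of
degree $p-j$ for large $|\boldeta|$, with $\sigma-\sum_{j<M}\sigma_{p-j}\in S^{p-M}$ for every $M$.

\begin{theorem}\label{main}
Every Goldstone diagram $\tau$ is the kernel of a classical pseudo-differential operator with symbol
$\sigma\in S^{-4}_{\cl}$. If $\sigma\in S^p_{\cl}$ for an integer $p\le-4$, then $\tau$ has the expansion,
free of logarithms,
\begin{equation}\label{expansion}
 \tau(\bx,\bz)\sim\sum_{j\ge0}r^{j-p-3}\sum_{\substack{l=0\\ j-p-l\ {\rm even}}}^{j-p-3}\ \sum_{\mu=-l}^{l}
 g_{j,l\mu}(\bx)\,Y_{l\mu}(\theta,\phi)\qquad\mbox{modulo }C^\infty(\R^3\times\R^3),
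\end{equation}
with $g_{j,l\mu}\in\cS(\R^3)$. A symbol class for $\tau$ is found as follows.
\begin{itemize}
\item[i)] Replace each maximal subdiagram whose last step is a particle ladder by a Coulomb line.
\item[ii)] Remove the hole and particle-hole ladders that are left, and let $s$ be their number.
\item[iii)] Let $n$ be the number of interaction lines that remain.
\end{itemize}
Then
\begin{equation}\label{structure}
 \tau=b+r^{4n+2s-3}a\quad\mbox{with }a,b\in\cS(\R^6),\qquad\mbox{and}\qquad
 \sigma\in S_{\cl}^{-4n-2s}\subset S_{\cl}^{-4n}.
\end{equation}
\end{theorem}

The meaning of (\ref{expansion}) is that, after subtraction of a fixed smooth function and of the terms with
$j<M$, the derivative $\partial_\bx^\beta\partial_\bz^\alpha$ of what is left is $O(r^{M-p-3-|\alpha|})$ as
$r\to0$, uniformly in $\bx$.

Theorem~1 of \cite{FF18} consists of the first two assertions above and of the rule
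$\sigma\in S_{\cl}^{-4n_0}$, where $n_0$ is the number of lines left after removing \emph{all} ladders. We have
$n=n_0$ unless a particle ladder acts on a subdiagram that contains a step (e) or (f). Apart from the rule for
these diagrams, Theorem~\ref{main} therefore contains the whole of that theorem, and it adds the exact
representation (\ref{structure}) and the gain $2s$. In the excepted case the rule of \cite{FF18} fails, and so
does the remark preceding Corollary~2 there, according to which particle ladders leave the symbol class
unchanged.

\begin{proposition}\label{counter}
For every diagram $\tau$, the symbol of $\fR_{ij}(\tau/r)$ has the leading term
$4\pi\,\tau(\bx,0)\,|\boldeta|^{-4}$. There are systems satisfying Assumption~\ref{ass}, with a local mean
field, in which the iteration of (\ref{model}) produces a diagram with $n_0=3$ whose symbol does not belong to
$S^{-5}$, let alone to $S^{-12}_{\cl}$.
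\end{proposition}

The two corollaries of \cite{FF18} remain valid.

\begin{corollary}\label{smoothness}
A diagram $\tau$ with symbol in $S^p_{\cl}$, $p\le-4$, is smooth for $\bz\ne0$. Its derivatives
$\partial_\bx^\beta\partial_\bz^\alpha\tau$ are bounded if $|\alpha|\le-3-p$, and
\[
 |\partial_\bx^\beta\partial_\bz^\alpha\tau|\lesssim r^{-3-p-|\alpha|-\kappa}
 \qquad\mbox{whenever }\kappa\ge0\mbox{ and the exponent is negative.}
\]
\end{corollary}

\begin{corollary}\label{filtration}
If the ladder terms are omitted from (\ref{model}), every diagram in $\tau^{(\nu)}-\tau^{(\nu-1)}$ has its
symbol in $S^{-4n}_{\cl}$, where the number $n$ of its lines satisfies $\nu+1\le n\le2^{\nu+1}-1$.
\end{corollary}

Sections~\ref{kernels} to \ref{solution} contain four lemmas, from which the theorem is assembled in
Section~\ref{proofmain}. Proposition~\ref{counter} is proved in Section~\ref{ladders}.

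\section{Kernel functions and classical pseudo-differential operators}\label{kernels}
Throughout, $\omega\in C_0^\infty(\R^3)$ is a cut-off function equal to $1$ near the origin.

\subsection{Spaces of kernel functions and Hadamard's construction}
Consider functions of $(\by,\bz)$, where $\bz\in\R^3$, $r=|\bz|$, and the parameter $\by$ ranges over $\R^3$
or $\R^6$. With $\cS$ the Schwartz space in all variables, define
\[
 \cK_m:=\cS+r^{2m-3}\cS,\qquad m=1,2,\dots
\]
Derivatives of order $k$ of $r^{2m-3}a$, $a\in\cS$, are $O(r^{2m-3-k})$ as $r\to0$, with rapid decrease in
$\by$ and for large $r$. Hence
\begin{equation}\label{nested}
 \cK_1\supset\cK_2\supset\cdots,\qquad\bigcap_m\cK_m=\cS,\qquad\cK_1\subset L^2,\qquad
 \cK_2\subset H^2\cap C^0 .
\end{equation}
Each $\cK_m$ is invariant under $\partial_\by$ and under multiplication by $C_b^\infty$ functions. For
functions of two electrons, $\cK_m$ is the same space whether $\by$ is $\bx_1$, $\bx_2$ or
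$\frac12(\bx_1+\bx_2)$, and it is invariant under interchange of the electrons. For $a\in\cS$ and $m\ge1$ we
have, also in the sense of distributions,
\begin{equation}\label{laplace}
 \Delta_\bz\bigl(r^{2m-1}a\bigr)=2(2m-1)\,r^{2m-3}\,(m+\bz\cdot\nabla_\bz)a+r^{2m-1}\Delta_\bz a .
\end{equation}
In particular $\Delta_\bz\cK_{m+1}\subset\cK_m$. The next lemma is a converse.

\begin{lemma}\label{hadamard}
Let $L=-\Delta_\bz+B$, where $B$ is a linear map on $\cK_1$ with $B\cK_k\subset\cK_k$ for all $k$. For every
$g\in\cK_m$ there is $u\in\cK_{m+1}$ with $g-Lu\in\cS$.
\end{lemma}

\begin{proof}
Starting from $g_m:=g$, we construct $g_k\in\cK_k$ for all $k\ge m$. Given $g_k=b+r^{2k-3}F$ with
$b,F\in\cS$, put
\[
 a_k(\by,\bz):=-\frac{\omega(\bz)}{2(2k-1)}\int_0^1t^{k-1}F(\by,t\bz)\,dt\ \in\cS,\qquad
 g_{k+1}:=g_k-L\bigl(r^{2k-1}a_k\bigr).
\]
The operator $k+\bz\cdot\nabla_\bz$ maps the integral to
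$\int_0^1\partial_t\bigl(t^kF(\by,t\bz)\bigr)dt=F$. So $F+2(2k-1)(k+\bz\cdot\nabla_\bz)a_k$ vanishes near
$\bz=0$, and its product with $r^{2k-3}$ lies in $\cS$. By (\ref{laplace}) and the hypothesis on $B$ we get
$g_{k+1}\in\cK_{k+1}$.

It remains to sum the corrections. Let $\|\cdot\|_n$ be an increasing sequence of norms defining $\cS$, the
$n$-th involving derivatives of order at most $n$. For $0\le J<j$ we have
\[
 \bigl\|r^{2(j-J)}\omega(\bz/\delta)\,a_{m+j}\bigr\|_{j-J}=O(\delta^{\,j-J})\qquad(\delta\to0).
\]
Choose $\delta=\delta_j>0$ such that these $j$ norms are at most $2^{-j}$. Then the series
$\sum_{j\ge J}r^{2(j-J)}\omega(\bz/\delta_j)a_{m+j}$ converges in $\cS$ for every $J\ge0$. Let $a$ be its sum
for $J=0$. Since $1-\omega(\bz/\delta_j)$ vanishes near $\bz=0$, it follows that
$a-\sum_{j<J}r^{2j}a_{m+j}\in r^{2J}\cS$ for all $J$. Thus $u:=r^{2m-1}a$ satisfies, for every $M>m$,
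\[
 g-Lu=g_M-L\Bigl(u-\sum_{k=m}^{M-1}r^{2k-1}a_k\Bigr)\in\cK_M+L\cK_{M+1}\subset\cK_M .
\]
By (\ref{nested}), $g-Lu\in\cS$.
\end{proof}

\subsection{Taylor expansions and classical symbols}
From $-\Delta r^{-1}=4\pi\delta$ and $\Delta r^{2m-1}=2m(2m-1)r^{2m-3}$ we obtain on $\R^3$
\begin{equation}\label{fundamental}
 (-\Delta)^mr^{2m-3}=c_m\delta,\qquad c_m=4\pi(-1)^{m-1}(2m-2)!\,.
\end{equation}

\begin{lemma}\label{symbols}
Let $u=b+ra$ with $a,b\in\cS(\R^6)$, and let $P_d(\bx,\bz)$ be the term of degree $d$ in the Taylor series of
$a(\bx,\cdot)$ at $\bz=0$. Then the symbol of $u$ belongs to $S^{-4}_{\cl}$. For $|\boldeta|\geq1$ its
homogeneous components are
\[
 \sigma_{-4-d}(\bx,\boldeta)=-8\pi\,P_d(\bx,i\partial_\boldeta)\,|\boldeta|^{-4},\qquad d\ge0,
\]
and $\sigma_{-4-d}$ vanishes identically if and only if $P_d$ does.
\end{lemma}

\begin{proof}
The Fourier transform $e(\boldeta)$ of $\omega r$ is smooth. By (\ref{fundamental}),
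$\Delta^2(\omega r)+8\pi\delta\in C_0^\infty$, so $e$ equals $-8\pi|\boldeta|^{-4}$ plus a Schwartz function
for $|\boldeta|\ge1$. The symbol $P_d(\bx,i\partial_\boldeta)e$ of $\omega rP_d$ therefore lies in $S^{-4-d}$
and agrees with $\sigma_{-4-d}$ modulo $S^{-\infty}$. For the remainder
$R:=r\bigl(a-\omega\sum_{d\le M}P_d\bigr)$, Taylor's theorem gives
\[
 \partial_\bz^\gamma\bigl(\bz^\beta\partial_\bx^\alpha R\bigr)=O\bigl(r^{M+2+|\beta|-|\gamma|}\bigr)
 \qquad(r\to0),
\]
with rapid decrease for large $r$, both uniformly in $\bx$. For $|\gamma|\le M+4+|\beta|$ these derivatives
are bounded in $L^1(d\bz)$. Hence the symbol of $R$ lies in $S^{-4-M}$. The symbol of $b$ is a Schwartz
function, and the expansion follows.

For fixed $\bx$, the formula for $\sigma_{-4-d}$ gives the Fourier transform of $rP_d$ on $\boldeta\ne0$. If it
vanishes, $rP_d$ is a polynomial in $\bz$. Being homogeneous of degree $d+1$ and of parity $(-1)^d$, it is zero.
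\end{proof}

\section{Asymptotic properties of the interaction terms}
Clearly $V_{kl}\in\cK_1$, and the hole and particle-hole ladder terms preserve each $\cK_m$. For the particle
ladder, the identity $(b+ra)/r=a+b/r$ gives
\begin{equation}\label{pp}
 r^{-1}\cK_2\subset\cK_1 .
\end{equation}
The RPA terms are covered by the following lemma.

\begin{lemma}\label{composition}
We have $\cK_m\circ\cK_{m'}\subset\cK_{m+m'}$. Moreover, $\cS\circ\cK_1$ and $\cK_1\circ\cS$ are contained in
$\cS$.
\end{lemma}

\begin{proof}
Let $a\in\cS$ and $w\in\cK_{m'}$, both written in the coordinates $(\bx,\bz)$. With the integration variable
$\bzeta=\bx_3-\bx_2$ and
\[
 g(\bx,\bz;\bzeta):=a(\bx,\bz-\bzeta)\,w(\bx-\bz+\bzeta,\bzeta)
\]
we have
\[
 a\circ w=\int g(\bx,\bz;\bzeta)\,d\bzeta,\qquad
 (r^{2m-3}a)\circ w=\int|\bz-\bzeta|^{2m-3}g(\bx,\bz;\bzeta)\,d\bzeta .
\]
Regard $\by=(\bx,\bz)$ as a parameter and $\bzeta$ as the singular variable. The linear map
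$(\bx,\bz,\bzeta)\mapsto(\bx,\bz-\bzeta,\bx-\bz+\bzeta,\bzeta)$ is injective, so $g\in\cK_{m'}$ in these
variables. The first integral is therefore a Schwartz function of $(\bx,\bz)$, which proves
$\cS\circ\cK_1\subset\cS$.

For the second integral, apply Lemma~\ref{hadamard} with $B=0$, $m$ times in succession. This gives
\[
 g=(-\Delta_\bzeta)^mG+b,\qquad G\in\cK_{m+m'},\quad b\in\cS(\R^9).
\]
For fixed $\by$, the function $G$ is a compactly supported function plus a Schwartz function, so
(\ref{fundamental}) yields $|\cdot|^{2m-3}*(-\Delta_\bzeta)^mG=c_mG$. Both sides are continuous, the left one
because $|\cdot|^{2m-3}\in L^2_{\rm loc}$ and $(-\Delta_\bzeta)^mG\in L^2$ decreases rapidly. Evaluating at the
point $\bz$, we obtain
\[
 (r^{2m-3}a)\circ w=c_m\,G(\bx,\bz;\bz)+\int|\bzeta|^{2m-3}\,b(\bx,\bz;\bz-\bzeta)\,d\bzeta .
\]
The first term lies in $\cK_{m+m'}$, since the restriction of a Schwartz function to a linear subspace is a
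Schwartz function. The second lies in $\cS$. This proves $\cK_m\circ\cK_{m'}\subset\cK_{m+m'}$. Finally,
$\cK_1\circ\cS\subset\bigcap_{m'}\cK_{1+m'}=\cS$.
\end{proof}

In particular,
\begin{equation}\label{Qg}
 g-\fQ g=\fq\circ g+g\circ\fq-\fq\circ g\circ\fq\in\cS\qquad\mbox{for all }g\in\cK_1 .
\end{equation}

\section{Application to the CC iteration}\label{solution}

\subsection{Solution of the linear pair equation}

\begin{lemma}\label{resolvent}
We have $\fR_{ij}\cK_m\subset\cK_{m+1}$. If $g=b+F/r$ and $\fR_{ij}g=b'+ra$ with $a,b,b',F\in\cS$, then
$a=-\frac12F$ on $\bz=0$.
\end{lemma}

\begin{proof}
Put $A:=A_{ij}+\lambda(\fq_1+\fq_2)$. This operator commutes with $\fQ$ and equals $A_{ij}$ on the range of
$\fQ$. On the kernel of $\fQ$ we have $\fq_1+\fq_2\ge1$, so $A\ge1$ there if $\lambda$ is large. Hence
$A:H^2(\R^6)\to L^2(\R^6)$ is invertible and $\fR_{ij}=A^{-1}\fQ$.

Let $k\in\cK_1$ be the kernel of $\mathfrak{k}+\lambda\fq$. With $\by=\frac12(\bx_1+\bx_2)$ we have
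$A=-\Delta_\bz+B$, where
\[
 Bu=-\tfrac14\Delta_\by u+\bigl(v(\bx_1)+v(\bx_2)-\epsilon_i-\epsilon_j\bigr)u+k\circ u+u\circ k .
\]
By Lemma~\ref{composition}, $B$ preserves every $\cK_m$. For $g\in\cK_m$, Lemma~\ref{hadamard} and (\ref{Qg})
thus provide $u\in\cK_{m+1}\subset H^2$ such that $\rho:=\fQ g-Au\in\cS$. Since $\fR_{ij}g=u+A^{-1}\rho$, it
suffices to show that $w:=A^{-1}\rho\in\cS$.

Let $U_t$, $t\in\R$, be either the translation of one electron $\bx_\iota$ by $t\be$ or the multiplication by
$e^{it\be\cdot\bx_\iota}$, where $\be$ is a coordinate vector. These unitary groups preserve $H^2$. In the
first case, conjugation of $A$ by $U_t$ replaces $v$ and $k$, for that electron, by $v(\cdot+t\be)$ and
$k(\bx+t\be,\bz)$. In the second case it replaces $-\Delta$ and $k$ by $(-i\nabla-t\be)^2$ and
$e^{it\be\cdot\bz}k$. Now $v\in C_b^\infty$, all $\bz^\beta\partial_\bx^\alpha k$ are square integrable, and
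the $L^2$ norm of a kernel bounds its operator norm. So $A_t:=U_tAU_t^{-1}$ is a $C^\infty$ family of
invertible operators $H^2\to L^2$, and
\[
 U_tw=A_t^{-1}U_t\rho
\]
is a $C^\infty$ function of $t$ with values in $L^2$. Therefore $w$ lies in the domain of every power of the
generator of $U_t$. In other words, $x^nw$ and $\partial_x^nw$ are in $L^2$ for each of the six coordinates $x$
and all $n$, and this characterizes $\cS$.

For the last assertion, multiply $A(b'+ra)=\fQ g$ by $r$ and let $r\to0$. By (\ref{laplace}) with $m=1$ and
(\ref{Qg}), the result is $-2a=F$.
\end{proof}

\subsection{Proof of the main theorem}\label{proofmain}
We claim that every diagram belongs to $\cK_{2n+s}$, with $n\ge1$ and $s$ as in Theorem~\ref{main}. We use
induction over its construction. Let $\tau\in\cK_m$ and $\tau'\in\cK_{m'}$, where $m=2n+s$ and $m'=2n'+s'$.
Then (\ref{pp}) and Lemmas~\ref{composition} and \ref{resolvent} give the following table for the steps of
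Definition~\ref{diagram}.
\[
\begin{array}{c|c|c|c}
 \mbox{step} & g\mbox{ lies in} & \fR_{ij}g\mbox{ lies in} & (n,s)\mbox{ of }\fR_{ij}g\\ \hline
 \mbox{(a), (b)} & \cK_1 & \cK_2 & (1,\,0)\\
 \mbox{(c), (d)} & \cK_m & \cK_{m+1} & (n,\,s+1)\\
 \mbox{(e)} & \cK_{m+1} & \cK_{m+2} & (n+1,\,s)\\
 \mbox{(f)} & \cK_{m+m'+1} & \cK_{m+m'+2} & (n+n'+1,\,s+s')
\end{array}
\]
In each row the last two columns agree with the claim. This proves the representation in (\ref{structure}).

Now write a diagram as $\tau=b+ra$ with $a,b\in\cS$, and let $P_d$ be the Taylor terms of $a$. By
Lemma~\ref{symbols}, $\sigma\in S^{-4}_{\cl}$, and
\begin{equation}\label{iff}
 \sigma\in S^p_{\cl}\quad\Longleftrightarrow\quad P_d=0\ \mbox{ for all }d<-p-4 .
\end{equation}
By the claim we may take $a\in r^{4n+2s-4}\cS$, whence $\sigma\in S_{\cl}^{-4n-2s}$. If $\sigma\in S^p_{\cl}$,
then (\ref{iff}) and Taylor's theorem give
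\[
 \tau-b\sim\sum_{j\ge0}r\,P_{j-p-4}(\bx,\bz).
\]
A homogeneous polynomial of degree $d$ is $r^d$ times a linear combination of the $Y_{l\mu}$ with $l\le d$ and
$d-l$ even. For $d=j-p-4$ this is (\ref{expansion}), in which the value $l=j-p-3$ is excluded by parity. The
coefficients are linear combinations of the functions $\partial_\bz^\alpha a(\bx,0)$, so they lie in
$\cS(\R^3)$. Theorem~\ref{main} is proved. \qed

\medskip
By (\ref{iff}), $\partial_\bx^\beta\partial_\bz^\alpha(ra)$ is $O(r^{-3-p-|\alpha|})$ for $r\le1$, and it
decreases rapidly for $r\ge1$. This gives Corollary~\ref{smoothness}. For Corollary~\ref{filtration}, note that
$\tau^{(\nu)}-\tau^{(\nu-1)}$ consists of the diagrams whose longest chain of nested steps (e), (f) has length
$\nu$. By induction, such a diagram has at least $\nu+1$ and at most $2^{\nu+1}-1$ lines.

\subsection{Particle ladders}\label{ladders}
It remains to prove Proposition~\ref{counter}. If $\tau=b+ra$, then $\tau/r=a+b/r$, and $b=\tau$ on $\bz=0$.
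Lemmas~\ref{resolvent} and \ref{symbols} show that the symbol of $\fR_{ij}(\tau/r)$ has the leading term
$4\pi\tau(\bx,0)|\boldeta|^{-4}$. So we need an RPA diagram that does not vanish on the diagonal.

Let $\ff=-\frac12\Delta+v$ be independent of spin, with a real ground state $\varphi\in\cS$ whose energy
$\epsilon$ is a simple isolated eigenvalue. The potential of a smeared nucleus is an example. Take $N=2$ and
occupy $\varphi$ with both spins. Then all $\fR_{ij}$ are equal to one operator $\fR$, which acts entrywise.
Define the scalar kernels
\[
 W:=\frac{\varphi(\bx_1)\varphi(\bx_2)}{r},\qquad T:=\fR W,\qquad U:=\fR(T\circ W\circ T).
\]
With the singlet spin matrix $J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$ we have
$V_{[1,2]}=WJ$ and $\tau^{(0)}_{12}=-TJ$. The nonlinear term of (\ref{model}) contributes $-2UJ$ to
$\tau^{(1)}_{12}$, and a particle ladder acting on it contributes $2\,\fR(U/r)J$ to $\tau^{(2)}_{12}$. The
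individual diagrams in this contribution have $n_0=3$, and each is $\fR(U/r)$ times a constant spin matrix.

We show that $U$ does not vanish identically on the diagonal. Identify scalar kernels with Hilbert--Schmidt
operators on $L^2(\R^3)$. The operator $\mathfrak{h}:=\ff-\epsilon$ is bounded below by a positive constant on
the orthogonal complement of $\varphi$, and
\[
 \fR g=\int_0^\infty e^{-t\mathfrak{h}}(1-\fq)\,g\,(1-\fq)e^{-t\mathfrak{h}}\,dt .
\]
Thus $\fR$ maps positive semidefinite operators to positive semidefinite operators. We have $W\ge0$, because
the Coulomb kernel has a positive Fourier transform. Hence $T\ge0$, $TWT\ge0$ and $U\ge0$.

The function $W$ is unbounded, so $\fQ W\ne0$ by (\ref{Qg}). Since $\fR$ is positive definite on the range of
$\fQ$, we get $\tr(WT)=\langle W,\fR W\rangle_{L^2}>0$. Therefore $W^{1/2}T\ne0$ and $TWT\ne0$. As $TWT$ lies
in the range of $\fQ$, where $\fR$ is injective, we conclude that $U\ne0$.

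Finally, $U$ is continuous by Theorem~\ref{main}. A continuous positive semidefinite kernel satisfies
$|U(\bx_1,\bx_2)|^2\le U(\bx_1,\bx_1)\,U(\bx_2,\bx_2)$. So $U$ is positive at some point of the diagonal, and
the symbol of $\fR(U/r)$ has order exactly $-4$. \qed

\end{document}
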